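\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\um}{\underline{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ii}{\mathbf{i}}

\title{A short proof of the joint CLT for eigenvalue statistics from several dependent sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

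\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ be a $k\times n$ matrix with independent standardized entries, and let $B_{nr}=n^{-1}Q_rX_nX_n^*Q_r^\top$, $1\le r\le R$, where the $Q_r$ are nonrandom real $p\times k$ matrices. Li, Li and Yao (2018) stated a joint central limit theorem for the linear spectral statistics of these matrices. We give a short, self-contained proof. It passes from the deterministic equivalent of $B_{nr}$ to $B_{nr}$ itself, one observation at a time. Along this path the log-determinant is a martingale plus an explicit drift, and both the mean and the covariance come from one scalar Riccati equation. The proof needs no truncation of the matrices, no bound on their extreme eigenvalues and no leave-two-out expansion. The original formula for the covariance between two different matrices is false for some $Q_r$. We prove the correct formula, which requires no commutativity, and deduce the original one in every case in which it is true.
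\end{abstract}

\noindent{\bf Keywords:} large sample covariance matrices; central limit theorem; linear spectral statistics; martingale interpolation; log-determinant.

\noindent{\sl MSC 2020}: Primary 60B20; secondary 60F05, 62H10.

\section{Introduction}

Data whose dimension is comparable with the sample size are now common, and random matrix theory supplies the null distributions of many statistics computed from them; see \citet{BS10}. These statistics are often {\em linear spectral statistics} (LSSs) $f(\lambda_1)+\cdots+f(\lambda_p)$ of a sample covariance matrix. The standard CLT for LSSs is that of \citet{BS04}. For an identity population covariance, \citet{LP09} gave a proof by interpolation from the Gaussian case. \citet{NY16} allowed general fourth moments and nonanalytic $f$, and \citet{ZBYZ} allowed a rectangular mixing matrix. Recent extensions to separable models include \citet{HP26} and \citet{RHYC26}.

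Motivated by a white noise test, \citet{LLY} considered several matrices built from the same data. The samples are $\by_{jr}=Q_r\bx_j$, where
\begin{enumerate}
\item[(M1)] $\bx_1,\dots,\bx_n$ are the columns of a complex $k\times n$ matrix $X_n=(x_{ij})$ with independent standardized entries;
\item[(M2)] $Q_1,\dots,Q_R$ are nonrandom real $p\times k$ matrices, with $k\ge p$.
\end{enumerate}
Put
\[
B_{nr}=\frac1n\sum_{j=1}^n\by_{jr}\by_{jr}^*,\qquad T_{nr}=Q_rQ_r^\top,\qquad S_{nr}=Q_r^\top Q_r .
\]
Their Theorem 2.1 is a joint CLT for the LSSs of $B_{n1},\dots,B_{nR}$ when the $T_{nr}$ commute. Its proof follows the scheme of \citet{BS04}, in which one truncates the entries, bounds the extreme eigenvalues, proves tightness of a truncated Stieltjes process, computes the covariance by removing two observations from a resolvent, and computes the bias by a separate expansion. \citet{LLY} carry out the covariance computation and take the other parts from earlier work. The two recent papers cited above also rely on the truncated process and on extreme eigenvalue bounds.

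This paper replaces that scheme by one interpolation. For a single matrix and a suitable nonrandom $b=b(z)$, consider
\begin{equation}\label{G}
G_j=\Big(\frac1n\sum_{i\le j}\by_i\by_i^*+\frac{n-j}{n}\,bT-z\Big)^{-1},\qquad 0\le j\le n .
\end{equation}
Here $G_n$ is the resolvent of $B_n$ and $G_0$ is its deterministic equivalent. The matrix $G_j$ depends only on the first $j$ observations, so we never need the conditional expectation of a resolvent given a distant past. Telescoping $\tr G_j$ bounds variance and bias together. Telescoping $\log\det G_j$ gives the CLT, including its mean. The absence of outlying eigenvalues is then a consequence of the CLT. Apart from textbook analysis, we use only the definition and support of the Mar\v{c}enko--Pastur law, Burkholder's inequality and the martingale CLT.

The statement needs one correction. \citet{LLY} express the covariance between two matrices through the joint spectrum of $T_{nr}$ and $T_{ns}$, but it depends on $S_{nr}$ and $S_{ns}$. Remark~\ref{counter} gives a counterexample to their formula. Theorem~\ref{main} gives the correct one, and Theorem~\ref{comm} says exactly when the two agree. We make no additional assumption on moments, on $k$ or on the test functions.

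Several ingredients have earlier sources. The closest is \citet{CM24}, who used a martingale interpolation of the type \eqref{G} to obtain deterministic equivalents in ridge regression. It is a discrete form of the method of characteristics \citep{Pastur72,vSW19}; see \citet{MM26} for a recent use with sample covariance matrices. Expanding a log-determinant one column at a time is Girko's method, as in \citet{NV14}. The passage to test functions by the Helffer--Sj\"ostrand formula follows \citet{NY16}, with a cutoff of the kind studied by \citet{Dynkin93}. Excluding outliers by means of a smooth test function is an idea of \citet{HT05}. Our contribution is to run the whole CLT along \eqref{G}.

Section~\ref{sec:clt} states the joint CLT, and Section~\ref{sec:app} applies it to the setting of \citet{LLY}. The proofs are in Section~\ref{sec:proofs}, and the elementary tools are in the Appendix.

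\section{Joint CLT for linear spectral statistics of $\{B_{nr}\}_{1\le r\le R}$}\label{sec:clt}

\subsection{Preliminaries on limiting spectral distributions}

Let $F_{nr}$ and $H_{nr}$ be the empirical spectral distributions of $B_{nr}$ and $T_{nr}$. The assumptions are labelled as in \citet{LLY}.
\begin{description}
\item[Assumption (a)] $c_n=p/n\to c\in(0,\infty)$ as $n\to\infty$.
\item[Assumption (b)] The $x_{ij}$ are independent, with $\E x_{ij}=0$ and $\E|x_{ij}|^2=1$. The dimension $k=k(n)\ge p$ is arbitrary.
\item[Assumption (c)] The spectral norms $\|T_{nr}\|$ are bounded, and $H_{nr}\to H_r$ weakly.
\end{description}
The second-order Lindeberg condition in the original version of (b) will not be needed.

Let $H$ be a compactly supported probability measure on $[0,\infty)$, and let $F^{c,H}$ be the associated Mar\v{c}enko--Pastur law \citep{Silv95}. Its companion $\underline F^{c,H}=(1-c)\delta_0+cF^{c,H}$ is also a probability measure on $[0,\infty)$. Their Stieltjes transforms $m$ and $\um$ satisfy, on $\D=\mathbb C\setminus[0,\infty)$,
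\begin{equation}\label{MP}
m(z)=\int\frac{dH(t)}{bt-z},\qquad b+c\int\frac{bt}{bt-z}\,dH(t)=1,\qquad b=-z\um(z).
\end{equation}
The second equation is Silverstein's equation. If $\supp H\subset[t_-,t_+]$, then
\begin{equation}\label{supp}
\supp F^{c,H}\subset\big[1_{\{c<1\}}(1-\sqrt c)^2t_-,\ (1+\sqrt c)^2t_+\big].
\end{equation}
Indeed, $F^{c,H}$ is the limiting spectral distribution of $T^{1/2}WT^{1/2}$ with $W$ a white Wishart matrix, and the ordered eigenvalues of this product lie between $t_-$ and $t_+$ times those of $W$. Define
\[
\xi(z,t)=\frac{t\um(z)}{1+t\um(z)}=\frac{bt}{bt-z},\qquad
g_1(z)=c\int\frac{t^2\um^3\,dH(t)}{(1+t\um)^3},\qquad g_2(z)=c\int\xi(z,t)^2\,dH(t).
\]
The next lemma is essentially due to \citet{SC95}. A proof is included in the Appendix.

\begin{lemma}\label{det}
The map $z\mapsto\xi(z,\cdot)\in L^2(H)$ extends analytically to $\mathbb C\setminus\supp F^{c,H}$. On this set, $c\int|\xi|^2dH<1$ and $g_2'=2g_1/(1-g_2)$.
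\end{lemma}

A subscript $r$ on $\um$ or $\xi$ refers to $H=H_r$.

\subsection{Main results}

Take singular value decompositions $Q_r=\sum_{i=1}^p\sqrt{t_{ir}}\,u_{ir}v_{ir}^\top$, with $(v_{ir})_{i\le p}$ orthonormal in $\mathbb R^k$. Define the {\em overlap measure}
\[
J_{nrs}=\frac1p\sum_{i,l=1}^p(v_{ir}^\top v_{ls})^2\,\delta_{(t_{ir},t_{ls})}.
\]
By Bessel's inequality its marginals are dominated by $H_{nr}$ and $H_{ns}$. For $r=s$ it is $H_{nr}$ placed on the diagonal. Whenever $f(0)=g(0)=0$,
\begin{equation}\label{overlap}
\frac1p\tr f(S_{nr})g(S_{ns})=\iint f(t_1)g(t_2)\,dJ_{nrs}(t_1,t_2).
\end{equation}
Write $\bq_{ir}$ for the $i$th column of $Q_r$.
\begin{description}
\item[Assumption (d)] The entries have common moments $\E x_{ij}^2=\sigma$ and $\E|x_{ij}|^4=2+\alpha_x+\beta_x$, where $\alpha_x=|\sigma|^2$. For every $\eta>0$ and every $r$,
\[
\frac1{pn}\sum_{i=1}^k\sum_{j=1}^n\|\bq_{ir}\|^2\,\E\Big[|x_{ij}|^4\,1\big\{|x_{ij}|^2\|\bq_{ir}\|>\eta^2n\big\}\Big]\to0 .
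\]
\item[Assumption (e)] Either $\beta_x=0$, or all the $S_{nr}$ are diagonal.
\item[Assumption (f$'$)] Each $J_{nrs}$ converges weakly to a measure $J_{rs}$.
\end{description}
Assumption (f$'$) only names the limit: by compactness, every subsequence has a further subsequence along which it holds.

Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues among $T_{n1},\dots,T_{nR}$, and put
\[
\cI=\big[1_{\{c<1\}}(1-\sqrt c)^2\liminf_n\lambda_{\min},\ (1+\sqrt c)^2\limsup_n\lambda_{\max}\big].
\]

\begin{theorem}\label{main}
Assume (a)--(e) and (f\/$'$). Let $f_{\ell r}$, $\ell\le L$, $r\le R$, be real functions on $\mathbb R$ that are analytic on a complex domain $U\supset\cI$. Then the vector
\begin{equation}\label{lss}
p\Big(\int f_{\ell r}\,dF_{nr}-\int f_{\ell r}\,dF^{c_n,H_{nr}}\Big)_{\ell\le L,\ r\le R}
\end{equation}
converges in law to a Gaussian vector $(X_{f_{\ell r}})$ with
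\begin{align}
\E X_{f_{\ell r}}&=-\frac1{2\pi\ii}\oint_{\cC_1}f_{\ell r}(z)\,\frac{g_1(z)}{1-g_2(z)}\Big[\frac{\alpha_x}{1-\alpha_xg_2(z)}+\beta_x\Big]dz,\label{mean}\\
\Cov(X_{f_{\ell r}},X_{f_{\ell's}})&=\frac1{4\pi^2}\oint_{\cC_1}\oint_{\cC_2}f_{\ell r}(z_1)f_{\ell's}(z_2)\,\frac{\partial^2\Gamma_{rs}(z_1,z_2)}{\partial z_1\partial z_2}\,dz_2\,dz_1 .\label{cov}
\end{align}
Here $g_1,g_2$ are computed with $H=H_r$, and
\begin{gather}
\Gamma_{rs}=\log(1-a_{rs})+\log(1-\alpha_xa_{rs})-\beta_xa_{rs},\notag\\
a_{rs}(z_1,z_2)=c\iint\xi_r(z_1,t_1)\,\xi_s(z_2,t_2)\,dJ_{rs}(t_1,t_2).\label{a}
\end{gather}
The contours are positively oriented, enclose $\cI$, and lie in $U$ together with their interiors.
\end{theorem}

\begin{remark}\label{analytic}
By Lemma~\ref{det} and the Cauchy--Schwarz inequality, $a_{rs}$ is analytic and $|a_{rs}|<1$ when $z_1\notin\supp F^{c,H_r}$ and $z_2\notin\supp F^{c,H_s}$. So the principal logarithms are analytic there, and the contours may be deformed to any that enclose these supports. Also $a_{rr}(z,z)=g_2(z)$.
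\end{remark}

\begin{remark}\label{phase}
``Common moments'' in (d) must include $\E x_{ij}^2$ itself and not only its modulus. Take $Q_1=2^{-1/2}(I_p,I_p)$. Let the first $p$ rows of $X_n$ be standard real Gaussian, and the last $p$ rows $\ii$ times standard real Gaussian. Then $|\E x_{ij}^2|=1$ and $\beta_x=0$. But $B_{n1}$ is a complex Wishart matrix, so $\operatorname{Var}\tr B_{n1}\to c$, whereas \eqref{cov} would give $2c$.
\end{remark}

As an illustration, take $f_{\ell r}(x)=x$. Since $\xi_r(z,t)\sim-t/z$ at infinity, \eqref{cov} shows that the limiting covariance of $\tr B_{nr}$ and $\tr B_{ns}$ is
\begin{equation}\label{trace}
(1+\alpha_x+\beta_x)\,c\iint t_1t_2\,dJ_{rs}(t_1,t_2).
\end{equation}

\section{Application to commuting population covariance matrices}\label{sec:app}

In place of (f$'$), \citet{LLY} make the following assumption.
\begin{description}
\item[Assumption (f)] The $T_{nr}$ commute, and the joint spectral distribution of $(T_{nr},T_{ns})$ converges weakly to $H_{rs}$.
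\end{description}
Their theorem asserts that, under (a)--(f), the conclusion of Theorem~\ref{main} holds with $H_{rs}$ in place of $J_{rs}$ in \eqref{a}.

\begin{remark}\label{counter}
That assertion is false in general. Let $k=2p$, $Q_1=(I_p,0)$ and $Q_2=(0,I_p)$, and let the entries be standard real Gaussian. Then (a)--(f) hold with $H_{12}=\delta_{(1,1)}$, and \eqref{trace} with $H_{12}$ gives covariance $2c$. But $B_{n1}$ and $B_{n2}$ are independent, in agreement with $J_{12}=0$. The error enters the original proof where a trace containing $Q_sQ_r^\top$ and $Q_rQ_s^\top$ is written as an integral against the joint spectral distribution of $(T_{nr},T_{ns})$.
\end{remark}

\begin{theorem}\label{comm}
Assume (a)--(f).
\begin{enumerate}
\item[(i)] The vector \eqref{lss} is tight and all its limit laws are Gaussian. Their means, and their covariances for $r=s$, are those stated by \citet{LLY}.
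\item[(ii)] The conclusion of Theorem~\ref{main} holds with $H_{rs}$ in place of $J_{rs}$, for all admissible test functions, if and only if
\begin{equation}\label{compat}
\frac1p\big(\tr S_{nr}^{\,i}S_{ns}^{\,j}-\tr T_{nr}^{\,i}T_{ns}^{\,j}\big)\to0\qquad\text{for all }r,s\text{ and all }i,j\ge1 .
\end{equation}
\end{enumerate}
\end{theorem}

The difference in \eqref{compat} vanishes when $r=s$. It also vanishes when $Q_r=T_{nr}^{1/2}V$ for a common $V$ with $VV^\top=I_p$, when $k=p$ and the $Q_r$ are symmetric, and in the example $R=2$, $Q_1=I_p$ of \citet{LLY}.

\section{Proofs of the main theorems}\label{sec:proofs}

For a matrix, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm tr}$ are the spectral, Frobenius and trace norms. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm. Let $\cF_j$ be generated by $\bx_1,\dots,\bx_j$, and put $\E_j=\E(\,\cdot\mid\cF_j)$.

For $z\in\D$ let $\omega=\sqrt{-z}$, with $\Re\omega>0$. The letter $K=K(z)$ denotes a bound of the form $C(|\omega|+1/\Re\omega)^C$, where $C$ does not depend on $n,j,z$ and may change from line to line. Thus $K$ is locally bounded on $\D$. Since $|\Im z|\le2|\omega|\Re\omega$, we also have $K\le C|\Im z|^{-C}$ on bounded sets.

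\subsection{Proof of Theorem \ref{main}}

\subsubsection{Reduction to the Stieltjes transform}

Put
\begin{gather*}
\mu_{nr}=p(F_{nr}-F^{c_n,H_{nr}}),\qquad M_{nr}(z)=\int\frac{d\mu_{nr}(\lambda)}{\lambda-z},\\
h_r=\tfrac12\log(1-\alpha_xg_2)-\tfrac12\beta_xg_2 .
\end{gather*}
By Lemma~\ref{det}, the integrand in \eqref{mean} is $-f_{\ell r}h_r'$.

\begin{lemma}\label{process}
Under the assumptions of Theorem~\ref{main}:
\begin{enumerate}
\item[(i)] $\|M_{nr}(z)\|_2\le e^{K(z)}$ for all $z\in\D$.
\item[(ii)] $(M_{nr})_{r\le R}$ converges in law, for the topology of locally uniform convergence on $\D$, to a Gaussian process $(M_r)_{r\le R}$. The limit satisfies the same bound, and
\begin{equation}\label{Mlimit}
\E M_r(z)=-h_r'(z),\qquad \Cov(M_r(z_1),M_s(z_2))=-\frac{\partial^2\Gamma_{rs}(z_1,z_2)}{\partial z_1\partial z_2}.
\end{equation}
\end{enumerate}
The covariance is taken without complex conjugation.
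\end{lemma}

We first deduce the theorem. Lemma~\ref{cutoff}, with $N$ large, gives $\chi\in C_c^\infty(U)$ such that $\chi=1$ near $\cI$, $0\le\chi\le1$ on $\mathbb R$, and $|\bar\partial\chi|\,e^{K}$ is bounded. For $f$ analytic on $U$, the Cauchy--Pompeiu formula gives
\[
\int\chi f\,d\mu_{nr}=\frac1\pi\int_{\mathbb C}f\,\bar\partial\chi\,M_{nr}\,dA,
\]
where $dA$ is area measure. By (i), the strip $|\Im z|<\eta$ contributes $O(\eta)$ in $L^2$, uniformly in $n$, and the same is true for $M_r$. The rest of the integral is a continuous linear functional of $M_{nr}$. By (ii), these integrals therefore converge in law, jointly in $f$ and $r$, to the Gaussian variables $\pi^{-1}\int f\,\bar\partial\chi\,M_r\,dA$. For $\Psi$ analytic off $\cI$, Green's formula gives
\[
\frac1\pi\int_{\mathbb C}f\,\bar\partial\chi\,\Psi\,dA=-\frac1{2\pi\ii}\oint_{\cC_1}f\Psi\,dz .
\]
So by Fubini's theorem, \eqref{Mlimit} and Remark~\ref{analytic}, the limits have mean \eqref{mean} and covariance \eqref{cov}.

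It remains to remove $\chi$. For $f=1$ the limiting mean and variance are zero, being integrals of derivatives over closed contours. By \eqref{supp}, $\chi=1$ on $\supp F^{c_n,H_{nr}}$ for large $n$. Hence the eigenvalues $\lambda_{ir}$ of $B_{nr}$ satisfy
\[
\Delta_n:=\sum_{i=1}^p\big(1-\chi(\lambda_{ir})\big)=-\int\chi\,d\mu_{nr}\to0\quad\text{in probability}.
\]
The terms are nonnegative, and an eigenvalue outside $\supp\chi$ contributes $1$. On the event $\Delta_n<1$ there is thus no such eigenvalue, and $|\int(1-\chi)f\,d\mu_{nr}|\le\Delta_n\sup_{\supp\chi}|f|$. This proves Theorem~\ref{main}. \qed

\subsubsection{Proof of Lemma \ref{process}}

We omit the index $r$ when only one matrix is involved, and write $T=T_{nr}$, $S=S_{nr}$.

\paragraph{Step 1. The interpolation.}
Let $b=b_n(z)$ be given by \eqref{MP} for the parameters $(c_n,H_{nr})$. Then
\[
b/\omega=\int(\omega+\lambda/\omega)^{-1}\,d\underline F^{c_n,H_{nr}}(\lambda),
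\]
so $\Re(b/\omega)>0$ and $|b|\le K$. For nonnegative definite $A$ and $\tau\ge0$, the Hermitian part of $(A+\tau bT-z)/\omega$ is therefore at least $(\Re\omega)I$. Hence $\|(A+\tau bT-z)^{-1}\|\le K$.

Define $G_j$ by \eqref{G}. For $1\le j\le n$, define $\tG_j$ by the same formula with the term $\by_j\by_j^*$ omitted. Then $\tG_j$ is $\cF_{j-1}$-measurable, and
\[
G_j^{-1}=\tG_j^{-1}+n^{-1}\by_j\by_j^*,\qquad G_{j-1}^{-1}=\tG_j^{-1}+n^{-1}bT .
\]
Put $Y_j=bQ^\top G_jQ$ and $\tY_j=bQ^\top\tG_jQ$. All four matrices $G_j,\tG_j,Y_j,\tY_j$ have rank at most $p$ and spectral norm at most $K$. This is why $k$ plays no role. By \eqref{MP},
\begin{equation}\label{start}
M_n=\tr(G_n-G_0),\qquad n^{-1}\tr Y_0=1-b,\qquad Y_0=bS(bS-z)^{-1}.
\end{equation}
Define
\[
\epsilon_j=\frac1n\big(\bx_j^*\tY_j\bx_j-\tr\tY_j\big),\qquad \delta_j=\frac1n\tr(\tY_j-Y_0),\qquad e_j=\epsilon_j+\delta_j .
\]
The $\epsilon_j$ are martingale differences, $\delta_j$ is $\cF_{j-1}$-measurable, and
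\begin{equation}\label{e}
1+e_j=b\,\big(1+n^{-1}\by_j^*\tG_j\by_j\big).
\end{equation}
The resolvent identity and the Sherman--Morrison formula give
\begin{gather}
\big\|\tG_j-G_{j-1}-\tfrac bn\tG_jT\tG_j\big\|\le Kn^{-2},\label{shift}\\
(1+e_j)(\tG_j-G_j)=\tfrac bn\,\tG_j\by_j\by_j^*\tG_j,\qquad \|\tG_j-G_j\|_{\rm tr}\le K.\label{rankone}
\end{gather}
The last bound holds because $\tG_j-G_j$ has rank at most one.

\paragraph{Step 2. The bound (i).}
Let $A$ be $\cF_{j-1}$-measurable with $\|A\|\le1$, and put
\[
\zeta=\tr A(\tG_j-G_j),\qquad q=\tfrac bn\,\by_j^*\tG_jA\tG_j\by_j,\qquad q_0=\E_{j-1}q=\tfrac bn\tr A\tG_jT\tG_j .
\]
By \eqref{rankone}, $|\zeta|\le K$ and
\[
\zeta-q_0=(q-q_0)-\zeta\epsilon_j-\zeta\delta_j .
\]
Lemma~\ref{quad} gives $\E_{j-1}|q-q_0|^2+\E_{j-1}|\epsilon_j|^2\le K/n$. Hence
\[
\E_{j-1}|\zeta-q_0|^2\le K(n^{-1}+|\delta_j|^2).
\]
Since $\E_{j-1}\epsilon_j=0$, the same identity and the Cauchy--Schwarz inequality yield
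\[
|\E_{j-1}(\zeta-q_0)|=\big|\E_{j-1}[(\zeta-q_0)\epsilon_j]+\delta_j\E_{j-1}\zeta\big|\le K(n^{-1}+|\delta_j|).
\]
By \eqref{shift}, $D_j:=\tr A(G_{j-1}-G_j)$ differs from $\zeta-q_0$ by at most $K/n$. Thus
\begin{equation}\label{step}
\|D_j\|_2\le K(n^{-1/2}+\|\delta_j\|_2),\qquad \|\E_{j-1}D_j\|_2\le K(n^{-1}+\|\delta_j\|_2).
\end{equation}

Now let $A$ be nonrandom, and put $d_j=1+\sum_{i\le j}\|\delta_i\|_2$. Martingale differences are orthogonal, so
\begin{equation}\label{sum}
\|\tr A(G_j-G_0)\|_2\le\Big(\sum_{i\le j}\|D_i\|_2^2\Big)^{1/2}+\sum_{i\le j}\|\E_{i-1}D_i\|_2\le Kd_j .
\end{equation}
By \eqref{shift}, $n\delta_{j+1}$ differs from $b\tr T(G_j-G_0)$ by at most $K$. Applying \eqref{sum} to a multiple of $T$ gives $\|\delta_{j+1}\|_2\le Kd_j/n$, and so $d_{j+1}\le(1+K/n)d_j$. Therefore $d_n\le e^K$. Taking $A=I$ in \eqref{sum} proves (i).

For fixed $z$ we have also shown that, uniformly in $j$ and in $\cF_{j-1}$-measurable $A$ with $\|A\|\le1$,
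\begin{equation}\label{sizes}
\|\delta_j\|_2=O(n^{-1}),\qquad \|\epsilon_j\|_2+\|\tr A(G_j-G_{j-1})\|_2=O(n^{-1/2}).
\end{equation}

\paragraph{Step 3. A Riccati equation.}
In Steps 3 and 4 the spectral parameters are fixed negative numbers. Then $0<b_n\le1$, and all the matrices $G_j,\tG_j,Y_j,\tY_j$ are nonnegative definite. The left side of the second equation in \eqref{MP} is strictly increasing in $b\in[0,1]$, and it converges uniformly there as $(c_n,H_{nr})\to(c,H_r)$. Hence $b_n\to-z\um_r(z)>0$.

Let unmarked quantities refer to $(r,z_1)$, and those marked with $\circ$ to $(s,z_2)$. Put $a=a_{rs}(z_1,z_2)\in[0,1)$. Consider the symmetric bilinear forms
\[
\Phi_1(V,W)=\tr VW,\qquad\Phi_2(V,W)=\tr VW^\top,\qquad\Phi_3(V,W)=\sum_iV_{ii}W_{ii},
\]
and put $(\theta_1,\theta_2,\theta_3)=(1,\alpha_x,0)$. The form $\Phi_3$ is considered only if $\beta_x\ne0$. We claim that, for each pair $(\Phi,\theta)=(\Phi_\nu,\theta_\nu)$,
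\begin{equation}\label{riccati}
\max_{1\le j\le n}\Big\|\frac1n\Phi(\tY_j,\tY_j^\circ)-\phi(j/n)\Big\|_1\to0,\qquad\text{where }\ \phi(\tau)=\frac a{1-\theta a\tau}.
\end{equation}

Each form equals $\tr V\widehat W$, where $\widehat W$ is $W$, its transpose or its diagonal part. Thus $|\Phi(V,W)|\le\|V\|_{\rm tr}\|W\|$. It follows that $\phi_j=n^{-1}\Phi(Y_j,Y_j^\circ)$ is real and bounded. By \eqref{shift}, $\tY_j-Y_{j-1}$ has spectral norm $O(1/n)$ and trace norm $O(1)$, so
\[
n^{-1}\Phi(\tY_j,\tY_j^\circ)=\phi_{j-1}+O(1/n).
\]
By \eqref{start}, $Y_0$ and $Y_0^\circ$ are real symmetric, and by (e) they are diagonal if $\beta_x\neq0$. In every case, therefore, $\phi_0=n^{-1}\tr Y_0Y_0^\circ$. This tends to $a$ by \eqref{overlap} and (f$'$).

With $Z=Y_j-Y_{j-1}$ we have
\[
n(\phi_j-\phi_{j-1})=\Phi(Z,Y_{j-1}^\circ)+\Phi(Y_{j-1},Z^\circ)+\Phi(Z,Z^\circ).
\]
The first term has the form $\tr A(G_j-G_{j-1})$ with $A$ bounded and $\cF_{j-1}$-measurable. It is $O_{L^1}(n^{-1/2})$ by \eqref{sizes}, and so is the second. The third is $\Phi(P,P^\circ)+O(1/n)$, where $P=\tY_j-Y_j$.

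By \eqref{rankone}, $\|P\|_{\rm tr}=O(1)$ and $(1+e_j)P=n^{-1}uu^*$ with $u=\tY_j\bx_j$. Put $v=\tY_j^\circ\bx_j$. Since $\Phi(P,P^\circ)$ is bounded and $\|e_j\|_2+\|e_j^\circ\|_2=O(n^{-1/2})$,
\[
\Phi(P,P^\circ)=n^{-2}\Phi(uu^*,vv^*)+O_{L^1}(n^{-1/2}).
\]
For the three forms, $\Phi(uu^*,vv^*)$ equals $|u^*v|^2$, $|u^\top v|^2$ and $\sum_i|u_i|^2|v_i|^2$ respectively. Lemma~\ref{quad} gives
\begin{gather*}
\frac{u^*v}n=\frac1n\Phi_1(\tY_j,\tY_j^\circ)+O_{L^2}(n^{-1/2}),\qquad
\frac{u^\top v}n=\frac\sigma n\Phi_2(\tY_j,\tY_j^\circ)+O_{L^2}(n^{-1/2}),\\
\E_{j-1}\sum_i|u_i|^4\le C\|\tY_j\|^2\|\tY_j\|_F^2=O(n),
\end{gather*}
and the last bound also holds for $v$. In all three cases we obtain
\[
\phi_j-\phi_{j-1}=\frac\theta n\,\phi_{j-1}^2+O_{L^1}(n^{-3/2}).
\]
The function $\phi$ solves $\phi'=\theta\phi^2$ on $[0,1]$, so $\phi(j/n)$ obeys the same recursion. Both sequences are bounded. Hence $\gamma_j=\|\phi_j-\phi(j/n)\|_1$ satisfies $\gamma_j\le(1+C/n)\gamma_{j-1}+Cn^{-3/2}$. Since $\gamma_0\to0$, this proves \eqref{riccati}.

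\paragraph{Step 4. The CLT for log-determinants.}
For $z<0$ put $L_{nr}(z)=\int\log(\lambda-z)\,d\mu_{nr}(\lambda)$. First,
\begin{equation}\label{potential}
p\int\log(\lambda-z)\,dF^{c_n,H_{nr}}(\lambda)=-\log\det G_0+n(b-1-\log b).
\end{equation}
Indeed, the partial derivative of the right side in $b$ is $\tr TG_0+n-n/b$, which is zero by \eqref{start}. So both sides have derivative $-\tr G_0$ in $z$, and both are $p\log(-z)+o(1)$ as $z\to-\infty$.

Next, by \eqref{e} and the identity $\det(I+VW)=\det(I+WV)$,
\begin{align*}
\log\det\tG_j-\log\det G_j&=\log(1+e_j)-\log b,\\
\log\det\tG_j-\log\det G_{j-1}&=\log\det(I+\tY_j/n)=1-b+\delta_j-\frac{\tr\tY_j^2}{2n^2}+O(n^{-2}).
\end{align*}
Subtracting, summing over $j$ and using \eqref{potential} gives
\begin{equation}\label{telescope}
L_n(z)=\sum_{j=1}^n\Big[\log(1+e_j)-\delta_j+\frac{\tr\tY_j^2}{2n^2}\Big]+O(n^{-1}).
\end{equation}

Let $\rho(x)=\min(x^2,|x|^3)$, so that $\rho(x+y)\le8\rho(x)+8\rho(y)$. Since $|(\tY_j)_{ii}|\le K\|\bq_i\|^2$, Lemma~\ref{lind} gives
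\begin{equation}\label{rho}
\sum_j\E\rho(\epsilon_j)\to0 .
\end{equation}
By \eqref{e}, $1+e_j\ge b$, which is bounded away from zero. Hence
\[
\log(1+e_j)-\delta_j=\epsilon_j-\tfrac12e_j^2+O\big(\rho(\epsilon_j)+\delta_j^2\big).
\]
The first-order term in $\delta_j$ has cancelled, and this is the reason for the choice of $b$. By \eqref{sizes}, $\|e_j^2-\epsilon_j^2\|_1=O(n^{-3/2})$.

Moreover $\sum_j(\epsilon_j^2-\E_{j-1}\epsilon_j^2)\to0$ in $L^1$. To see this, split $\epsilon_j^2$ according to whether $|\epsilon_j|\le1$, and centre both parts. The first sum has variance at most $\sum_j\E\rho(\epsilon_j)$, and the second has $L^1$ norm at most $2\sum_j\E\rho(\epsilon_j)$. Thus \eqref{telescope} becomes
\begin{equation}\label{expansion}
L_n(z)=\sum_j\epsilon_j-\frac12\sum_j\Big(\E_{j-1}\epsilon_j^2-\frac{\tr\tY_j^2}{n^2}\Big)+o_P(1).
\end{equation}
By Lemma~\ref{quad} and \eqref{riccati}, we have in $L^1$
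\begin{align*}
\sum_j\E_{j-1}\epsilon_j\epsilon_j^\circ&=\frac1{n^2}\sum_j(\Phi_1+\alpha_x\Phi_2+\beta_x\Phi_3)(\tY_j,\tY_j^\circ)\\
&\to\int_0^1\Big(\frac a{1-a\tau}+\frac{\alpha_xa}{1-\alpha_xa\tau}+\beta_xa\Big)d\tau=-\Gamma_{rs}(z_1,z_2).
\end{align*}
The second sum in \eqref{expansion} is the same expression for $r=s$ and $z_1=z_2=z$, without $\Phi_1$. So the second term of \eqref{expansion} tends to $h_r(z)$.

The martingale CLT \citep[Theorem 35.12]{Bill95} states that a sum of real martingale differences converges in law to $N(0,s^2)$ if Lindeberg's condition holds and the sum of the conditional variances tends to $s^2$ in probability. By \eqref{rho}, Lindeberg's condition holds for every finite linear combination of the arrays $(\epsilon_j)$ over different $(r,z)$. Hence the finite-dimensional distributions of $(L_{nr}(z))_{r\le R,\,z<0}$ converge to those of a Gaussian process with mean $h_r(z)$ and covariance $-\Gamma_{rs}(z_1,z_2)$.

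\paragraph{Step 5. Analytic continuation.}
By (i) and Cauchy's formula, $\E\sup|M_{nr}|$ over any compact subset of $\D$ is bounded in $n$. By Montel's theorem, the sequence $(M_{nr})_{r\le R}$ is tight. Let $(M_r)$ be any limit in law. Fatou's lemma gives $\|M_r(z)\|_2\le e^{K(z)}$, so $M_r$ is also analytic as an $L^2$-valued function.

For $z<0$ we have $\int_z^{-1}M_{nr}(x)\,dx=L_{nr}(z)-L_{nr}(-1)$. Step 4 thus identifies the joint law of the variables $\int_z^{-1}M_r(x)\,dx$. Differentiating in $L^2$ shows that the $M_r(z)$, $z<0$, are jointly Gaussian and satisfy \eqref{Mlimit}.

By the identity theorem, \eqref{Mlimit} holds throughout $\D$. Likewise, the projection of $M_r(z)$ onto the orthogonal complement of the closed complex span of these Gaussian variables vanishes for $z<0$, and hence on $\D$. So the whole process is Gaussian. Since $\overline{M_r(z)}=M_r(\bar z)$, its law is determined by \eqref{Mlimit}. This proves (ii). \qed

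\subsection{Proof of Theorem \ref{comm}}

Every subsequence has a further subsequence along which (f$'$) holds, and Theorem~\ref{main} applies along it. Since $J_{rr}=H_{rr}$, part (i) follows. It suffices to prove (ii) along such subsequences. By \eqref{overlap}, condition \eqref{compat} then says that the compactly supported measures $t_1t_2\,dJ_{rs}$ and $t_1t_2\,dH_{rs}$ have the same moments, that is, are equal. If so, they give the same function \eqref{a}.

Conversely, suppose that the two versions of \eqref{cov} agree for all monomials. Each version of $\Gamma_{rs}$ has an expansion $\sum_{i,j\ge1}\gamma_{ij}z_1^{-i}z_2^{-j}$ at infinity, and \eqref{cov} for the pair $x^i,x^j$ equals $-ij\gamma_{ij}$. So the two versions of $\Gamma_{rs}$ coincide. For negative $z_1,z_2$ we have $a=a_{rs}\in[0,1)$, and
\[
-\Gamma_{rs}=(1+\alpha_x+\beta_x)a+\sum_{l\ge2}(1+\alpha_x^l)a^l/l .
\]
This is strictly increasing in $a$, because $1+\alpha_x+\beta_x=\E|x_{11}|^4-1\ge0$. Hence the two versions of $a_{rs}$ coincide for negative $z_1,z_2$. Expanding \eqref{a} in powers of $\um_r(z_1)$ and $\um_s(z_2)$, which take all small positive values, gives the equality of moments. \qed

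\section{Discussions}

One path from the deterministic equivalent to the sample covariance matrix gives tightness, the mean, the covariance and the absence of outliers. The proof uses the entries only through linear and quadratic forms in a single observation, and it uses Assumption (e) only to evaluate $\Phi_3(Y_0,Y_0^\circ)$.

The price is the bound $e^{K(z)}$ in Lemma~\ref{process}, which grows exponentially near the real axis. This is harmless for analytic test functions, but it does not reach the finitely differentiable ones of \citet{NY16}. We have not revisited the white noise test of \citet{LLY}, which involves indefinite weight matrices.

\appendix
\section{Mathematical tools}

\begin{lemma}\label{quad}
Let $\bx=(x_i)$ be a column of $X_n$. For nonrandom complex matrices $V,W$ and vectors $v$,
\begin{gather*}
\E(\bx^*V\bx-\tr V)(\bx^*W\bx-\tr W)=\tr VW+\alpha_x\tr VW^\top+\beta_x\sum_iV_{ii}W_{ii},\\
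\E|\bx^*V\bx-\tr V|^2+\E|\bx^\top V\bx-\sigma\tr V|^2\le C\|V\|_F^2,\\
\E|v^\top\bx|^4\le C\|v\|^4,\qquad \E\Big|\sum_{i\ne l}V_{il}\bar x_ix_l\Big|^4\le C\|V\|_F^4 .
\end{gather*}
The constant $C$ depends only on $\E|x_{11}|^4$.
\end{lemma}

\begin{proof}
The first two lines follow by expanding, since every term in which an index occurs only once has mean zero. The inequality of \citet{Burk73} gives $\|\sum Z_i\|_4^2\le C\sum\|Z_i\|_4^2$ for martingale differences $Z_i$. This yields the bound for $v^\top\bx$. Applied twice, it gives
\[
\Big\|\sum_lx_l\sum_{i<l}V_{il}\bar x_i\Big\|_4^2\le C\sum_l\Big\|\sum_{i<l}V_{il}\bar x_i\Big\|_4^2\le C\|V\|_F^2 .
\]
The terms with $i>l$ are treated in the same way.
\end{proof}

\begin{lemma}\label{lind}
Assume (a)--(d). Let $V_j$ be $\cF_{j-1}$-measurable Hermitian matrices with $\|V_j\|_F^2\le Cn$ and $|(V_j)_{ii}|\le C\|\bq_{ir}\|^2$. Put $\epsilon_j=n^{-1}(\bx_j^*V_j\bx_j-\tr V_j)$ and $\rho(x)=\min(x^2,|x|^3)$. Then $\sum_j\E\rho(\epsilon_j)\to0$.
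\end{lemma}

\begin{proof}
Fix $\eta>0$ and write $\epsilon_j=U_{1j}+U_{2j}+U_{3j}$. Here $U_{1j}$ is the off-diagonal part. The terms $U_{2j}$ and $U_{3j}$ are the conditionally centred sums $n^{-1}\sum_i(V_j)_{ii}|x_{ij}|^2$ restricted to $|x_{ij}|^2\|\bq_{ir}\|\le\eta^2n$ and to its complement, respectively.

By Lemma~\ref{quad}, $\E|U_{1j}|^3\le Cn^{-3/2}$. Given $\cF_{j-1}$, the variable $U_{2j}$ is a sum of independent centred terms bounded by $C\eta^2$, with total variance at most $C/n$. Hence $\E U_{2j}^4\le C\eta^4/n+C/n^2$, and the Cauchy--Schwarz inequality gives $\E|U_{2j}|^3\le C\eta^2/n+Cn^{-3/2}$. Finally, $\sum_j\E U_{3j}^2\to0$ by (d), because $\|\bq_{ir}\|$ is bounded. Thus $\limsup\sum_j\E\rho(\epsilon_j)\le C\eta^2$, and $\eta$ is arbitrary.
\end{proof}

\begin{lemma}\label{cutoff}
Let $\cI$ be a compact real interval, $U\supset\cI$ an open subset of $\mathbb C$, and $N\ge1$ an integer. There is $\chi\in C_c^\infty(U)$ with $\chi=1$ near $\cI$, $0\le\chi\le1$ on $\mathbb R$, and $|\bar\partial\chi(z)|\le C\exp(-\gamma|\Im z|^{-N})$ for some $C,\gamma>0$.
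\end{lemma}

\begin{proof}
Take a smooth $\psi:\mathbb R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ near $0$. Put
\[
\varphi(z)=\exp(-z^{-N})\,\psi(N\Im z/\Re z)\quad\text{if }\Re z>0,\qquad \varphi(z)=0\quad\text{otherwise}.
\]
Where $\varphi\ne0$ we have $|\arg z|\le1/N$, so $\Re z^{-N}\ge|z|^{-N}/2$. Thus $\varphi$ is smooth on $\mathbb C$. Also $\bar\partial\varphi$ vanishes unless $|\Im z|$ is comparable with $|z|$, so it satisfies the required bound on bounded sets.

Choose $u_1<u_2<u_3<u_4$ with $\cI\subset(u_2,u_3)$ and $[u_1,u_4]\subset U$. The functions
\[
\varphi_1(z)=\varphi(z-u_1)\varphi(u_4-z),\qquad\varphi_2(z)=\varphi(u_2-z)+\varphi(z-u_3)
\]
are nonnegative on $\mathbb R$, and their sum is positive there. For small $\eta$, the closed rectangle $u_1-\eta\le\Re z\le u_4+\eta$, $|\Im z|\le\eta$ lies in $U$, and $\varphi_1+\varphi_2$ does not vanish on it. Take $\chi=\psi(\Im z/\eta)\,\varphi_1/(\varphi_1+\varphi_2)$ on this rectangle, and $\chi=0$ elsewhere.
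\end{proof}

\begin{proof}[Proof of Lemma \ref{det}]
Put $w=-1/\um$, which is meromorphic off $\supp F^{c,H}$. Then $\xi=t/(t-w)$. For nonreal $z$, Silverstein's equation reads
\begin{equation}\label{w}
z=w+c\int t\,dH(t)-c\int\frac{t^2\,dH(t)}{t-w}.
\end{equation}
Taking imaginary parts gives $c\int|\xi|^2dH=1-\Im z/\Im w$. This is less than $1$, since $\Im w$ and $\Im z$ have the same sign.

Let $x\notin\supp F^{c,H}$ be real. By \eqref{w}, $w\to\infty$ would force $z\to\infty$, so $w$ is analytic at $x$. It is real on the real axis near $x$, and $w'(x)=\lim\Im w/\Im z\ge1$. Thus $w$ has a local analytic inverse, also real on the real axis. By \eqref{w}, the Stieltjes transform of $t^2dH(t)$ then extends analytically across an interval around $w(x)$, with real values on it. So this interval has no mass for $t^2dH(t)$. Hence $\xi$ is analytic at $x$, and $c\int|\xi|^2dH=1-1/w'(x)<1$.

Finally, differentiating \eqref{w} gives $w'=1/(1-g_2)$. Since $g_1=c\int t^2(t-w)^{-3}dH$, we get $g_2'=2g_1w'=2g_1/(1-g_2)$.
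\end{proof}

\end{document}
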